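\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\let\cal=\mathcal
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\var{\varepsilon}
\def\ee{{\mathbf e}}
\def\kk{{\mathbf k}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Law}[1]{\mathcal{L}_{#1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inpro}[1]{\left\langle #1 \right\rangle}
\allowdisplaybreaks

\begin{document}

\title[Strong and Weak Averaging and a Tail Threshold]{Strong and Weak Averaging for McKean--Vlasov Stochastic Navier--Stokes Equations: A Tail Threshold and Wasserstein Attractors}
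\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-dimensional stochastic Navier--Stokes equations whose rapidly oscillating coefficients are Lipschitz in the solution and in its law. On the torus, Chen and Liu proved that the solution laws converge weakly along subsequences. We determine, up to the endpoint, which tail exponents guarantee convergence of the whole family. Suppose that $\|u_0\|_V^\beta$ has an exponential moment and that the averaged noise grows at most like $\|u\|_V^{1-\beta/2}$. For $\beta>1$ the averaged equation has a unique solution, and under the averaging condition of Chen and Liu the solutions converge in mean square at an explicit rate. For every $\beta<1$ there are examples in which uniqueness fails and no selection of solutions converges. Without any tail condition, we extend the three averaging principles of Chen and Liu to all bounded domains, to all initial laws of finite energy, and to noises of which only the covariance has a time average. Convergence and attraction then hold in the quadratic Wasserstein distance, and the attractors are invariant.
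\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\var\to0$ in the mean-field stochastic Navier--Stokes equation
\begin{equation}\label{eq:osc}
du_\var+[\nu Au_\var+B(u_\var)]\,dt
=f\Big(\frac t\var,u_\var,\Law{u_\var(t)}\Big)dt
+g\Big(\frac t\var,u_\var,\Law{u_\var(t)}\Big)dW_t,
\end{equation}
posed on the torus $\T^2$ or on a bounded planar domain with no-slip boundary condition. Here $\nu>0$, $A$ is the Stokes operator on the energy space $H$, $B$ is the convection term, $W$ is a cylindrical Wiener process, and $\Law{\xi}$ is the law of $\xi$. The coefficients are Lipschitz in the state and, for the Wasserstein distance $W_2$, in the law. The expected limit is the averaged equation
\begin{equation}\label{eq:avg}
d\bar u+[\nu A\bar u+B(\bar u)]\,dt
=\bar f(\bar u,\Law{\bar u(t)})\,dt+\bar g(\bar u,\Law{\bar u(t)})\,dW_t .
\end{equation}

The method of averaging was developed for ordinary differential equations by the school of Bogolyubov \cite{BM} and for diffusions by Khasminskii \cite{Kh}. For convergence in law, the natural quantity to average is the covariance $gg^*$. Results of this kind for semilinear stochastic evolution equations are given in \cite{Vr,KMR}. Averaging on the whole line and convergence of attractors were obtained for monotone equations in \cite{ChengLiu}. For two-dimensional stochastic Navier--Stokes equations without law dependence, see \cite{LSXZ,Gao}.

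Law dependence changes the problem, because local Lipschitz continuity no longer implies uniqueness, as Scheutzow showed \cite{Sch}. In finite dimensions uniqueness can be recovered from exponential moments \cite{BCC,Erny,HHL}. For fluid equations, Hong, Li and Liu obtain it when the law enters through a localized Wasserstein distance \cite{HLL1,HLL2}. Homogenization and measure attractors for such models are studied in \cite{CQT,ZW}.

The closest work is that of Chen and Liu \cite{CL}, who prove three averaging principles for \eqref{eq:osc} on $\T^2$. They assume that $g$ is also Lipschitz in the enstrophy space $V$, and that $g-\bar g$ is small in quadratic time mean. For initial data in $L^4(\Omega;V)$ they show that the laws of $u_\var$ on $C([0,T];H)$ are weakly relatively compact and that the limit points solve \eqref{eq:avg}. Under dissipativity they treat a selected family of complete solutions in the same way. They also prove upper semicontinuity of attractors in the bounded-Lipschitz metric. They do not decide whether the Cauchy problem for \eqref{eq:avg} has a unique solution, or whether the family $u_\var$ converges. We answer these questions and strengthen the three principles.

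First, we prove a strong averaging principle on $\T^2$ (Theorem \ref{thmS}). Suppose that, for some $\alpha>0$ and $\beta\in(1,2]$,
\begin{equation}\label{eq:introtail}
\E e^{\alpha\norm{u_0}_V^\beta}<\infty,\qquad
\norm{\bar g(x,\mu)}_{L_2(U,V)}^2\le K\big(1+\norm{x}_V^{2-\beta}+\mu(\norm{\cdot}_V^2)\big).
\end{equation}
Then \eqref{eq:avg} has a unique solution. If $\omega^f,\omega^g$ are the averaging moduli of \cite{CL}, every solution of \eqref{eq:osc} with the same initial value and the same Wiener process satisfies
\[
\E\sup_{t\le T}\norm{u_\var-\bar u}^2+\E\int_0^T\norm{u_\var-\bar u}_V^2dt
\le C\inf_{S>0}\big[\var S+\omega^f(S)^2+\omega^g(S)\big].
\]
No smallness of the data, the noise or the interaction is required.

Second, the range $\beta>1$ is optimal up to its endpoint (Theorem \ref{thmN}). For each $\beta\in(0,1)$ we construct equations that satisfy \eqref{eq:introtail} and every hypothesis of \cite{CL}, for which \eqref{eq:avg} has three solutions with the same initial law. Moreover, $\Law{u_\var(t)}$ has no limit, however the solutions $u_\var$ are chosen. The interaction is linear and of rank one. One example has no noise, and another starts from $u_0=0$. Subsequences therefore cannot be removed from \cite[Theorem 2.3]{CL}.

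Third, the subsequential principles hold in much greater generality and in a stronger topology (Theorems \ref{thmT}, \ref{thmR} and \ref{thmA}). We allow any bounded domain and any initial law in $\cal P_2(H)$, make no assumption in $V$, and average only $f$ and $gg^*$. This covers time-periodic noise coefficients, which satisfy the averaging condition of \cite{CL} only when they are constant in time. The laws converge in $W_2$ over $C([0,T];H)\cap L^2(0,T;V)$, and the second Bogolyubov theorem holds for all bounded complete solutions. The attractors are invariant, attract all bounded subsets of $\cal P_2(H)$ in $W_2$, and are upper semicontinuous in $W_2$.

Each result has its own obstacle. For the third, enstrophy estimates are unavailable. We first pass to the limit in a weak path space, as in \cite{FG}, and then recover strong convergence from the mean energy equality. This adapts the energy method of Ball and Rosa \cite{Ball,Rosa}. For the first, the usual exponential weight \cite{Schm} is random and does not act on the law. We estimate the weighted squared error in $L^2(\Omega)$ and remove the weight by the Cauchy--Schwarz inequality. The estimate closes because the law term is deterministic. The usual weight has an exponent quadratic in the solution; we use one of degree arbitrarily close to one. For the second result we use the instability of Kolmogorov flow \cite{MS}. A flow of amplitude $R$ amplifies perturbations at a rate of order $R$ and occurs with probability about $e^{-R^\beta}$. When $\beta<1$, the mean field passes a perturbation from rare samples to more frequent ones in a time independent of its initial size. To follow the perturbation beyond the linear regime we use a cone defined by the difference of energy and enstrophy. This functional is classical in stability theory \cite{Mar,TY}.

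We add three comparisons. Chen, Cheng and Liu \cite{CCL} prove mean-square averaging and $W_2$-convergence of attractors for McKean--Vlasov reaction--diffusion equations. They rely on a global Lipschitz dependence on the initial law, which by Theorem \ref{thmN} is false here. The example in the appendix of \cite{CL} has several equilibria with different initial values, so it does not concern the Cauchy problem. Finally, our examples satisfy the local monotonicity inequality with right-hand side
\[
C(1+\norm v_V^2)\norm{u-v}^2+CW_2(\mu,\mu')^2 .
\]
Hence this inequality, together with coercivity, polynomial growth and finiteness of all moments, does not imply uniqueness. This should be kept in mind when applying uniqueness statements made in such settings; compare the introduction of \cite{HHL} and, for no-slip domains, \cite[Section 3]{ZW}. We use no statement of that kind. We do not settle the endpoint $\beta=1$, and we prove strong averaging only on the torus.

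Section 2 lists the hypotheses and the theorems. Sections 3 and 4 contain the weak and the strong first Bogolyubov theorems, and Section 5 the counterexamples. Sections 6 and 7 treat complete solutions and attractors. Three auxiliary lemmas and an example on the rate are placed in the appendix.

\subsection*{Notation}
The domain $\cal O$ is $\T^2=(\R/2\pi\Z)^2$ or a bounded domain of $\R^2$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth divergence-free fields with zero mean, respectively with compact support. We write $\norm\cdot$ for the norm of $H$, and $\inpro{\cdot,\cdot}$ for its inner product and for the duality of $V^*$ and $V$. We set $\norm u_V=\norm{\nabla u}_{L^2}$, with $\norm u_V=\infty$ for $u\notin V$. The embedding $V\subset H$ is compact. Thus $A$ has an orthonormal basis of eigenvectors $e_j$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Let $P_N^\perp$ be the projection onto the closed span of $\{e_j:j>N\}$.

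Put $b(u,v,w)=\int(u\cdot\nabla)v\cdot w\,dx$ and $\inpro{B(u),w}=b(u,u,w)$. For $u,v,w\in V$,
\begin{equation}\label{eq:B}
\begin{gathered}
b(u,v,w)=-b(u,w,v),\qquad \norm u_{L^4}^2\le C\norm u\norm u_V,\\
\norm{B(u)-B(v)}_{V^*}\le(\norm u_{L^4}+\norm v_{L^4})\norm{u-v}_{L^4}.
\end{gathered}
\end{equation}
On $\T^2$ we also have, for $u\in D(A)$,
\begin{equation}\label{eq:BT}
\inpro{B(u),Au}=0,\qquad \norm{B(u)}\le C\norm u^{1/2}\norm{Au}^{1/2}\norm u_V .
\end{equation}
The path space is $X_{s,t}=C([s,t];H)\cap L^2(s,t;V)$, with
\[
\norm u_{X_{s,t}}^2=\sup_{s\le r\le t}\norm{u(r)}^2+\int_s^t\norm{u(r)}_V^2dr,\qquad X_T:=X_{0,T}.
\]
For a separable Banach space $Y$, the set $\cal P_2(Y)$ of laws with finite second moment always carries the distance $W_2$. A subset is relatively compact if and only if it is tight and $\norm\cdot_Y^2$ is uniformly integrable on it \cite[Theorem 6.9]{Vil}. We write $\mu(\varphi)=\int\varphi\,d\mu$. On $\cal Z=H\times\cal P_2(H)$ we put, for $z=(x,\mu)$ and $z'=(x',\mu')$,
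\[
d(z,z')=\norm{x-x'}+W_2(\mu,\mu'),\qquad |z|=\norm x+\mu(\norm\cdot^2)^{1/2}.
\]
The noise space $U$ is a separable Hilbert space, infinite-dimensional without loss of generality, and $\norm\cdot_2$ is the Hilbert--Schmidt norm of $L_2(U,H)$. The Hausdorff semidistance for a metric $D$ is $\dist_D(\cal B,\cal B')=\sup_{x\in\cal B}\inf_{y\in\cal B'}D(x,y)$. The letters $c,C$ stand for positive constants.

\section{Statement of Main Results}

Solutions are variational martingale solutions, as in \cite{CL}; see Definition \ref{def:sol}. We write $F_0=(f,g)$ for the Borel map $\R\times\cal Z\to H\times L_2(U,H)$ in \eqref{eq:osc}.

\subsection{Conditions and Assumptions}
Each theorem uses only some of the following conditions.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.7em]
\item\label{H1} There is $L>0$ such that $\norm{f(t,0,\delta_0)}\vee\norm{g(t,0,\delta_0)}_2\le L$ and
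\[
\norm{f(t,z)-f(t,z')}\vee\norm{g(t,z)-g(t,z')}_2\le L\,d(z,z')
\]
for all $t\in\R$ and $z,z'\in\cal Z$.

\item\label{H2} For each $z\in\cal Z$ there are $\bar f(z)\in H$ and a symmetric nonnegative trace class operator $\bar Q(z)$ on $H$ such that, for each $h\in H$,
\[
\frac1S\int_t^{t+S}\Big(\inpro{f(s,z),h},\ \norm{g(s,z)^*h}_U^2,\ \norm{g(s,z)}_2^2\Big)ds
\]
converges to $\big(\langle\bar f(z),h\rangle,\langle\bar Q(z)h,h\rangle,\operatorname{tr}\bar Q(z)\big)$ as $S\to\infty$, uniformly in $t\in\R$.

\item\label{H3} There are $c_0,c_2\ge0$ and $c_1\in\R$ with $\rho:=2\nu\lambda_1-c_1-c_2>0$ such that, for all $(t,x,\mu)$,
\[
2\inpro{f(t,x,\mu),x}+\norm{g(t,x,\mu)}_2^2\le c_0+c_1\norm x^2+c_2\mu(\norm\cdot^2).
\]

\item\label{H4} There are maps $\bar f,\bar g$ on $\cal Z$ and functions $\omega^f,\omega^g$ vanishing at infinity such that, for all $t\in\R$, $S>0$ and $z\in\cal Z$,
\begin{align*}
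\Big\|\frac1S\int_t^{t+S}[f(s,z)-\bar f(z)]\,ds\Big\|&\le\omega^f(S)(1+|z|),\\
\frac1S\int_t^{t+S}\norm{g(s,z)-\bar g(z)}_2^2ds&\le\omega^g(S)(1+|z|)^2 .
\end{align*}

\item\label{H5} (Tail condition with exponent $\beta\in(0,2]$.) The domain is $\T^2$. There are $\alpha,K>0$ such that the initial law satisfies $\mu_0(e^{\alpha\norm\cdot_V^\beta})<\infty$, and
\[
\norm{\bar g(x,\mu)}_{L_2(U,V)}^2\le K\big(1+\norm x_V^{2-\beta}+\mu(\norm\cdot_V^2)\big),\qquad x\in V,\ \mu\in\cal P_2(V).
\]
\end{enumerate}

\begin{rem}\label{rem:hyp}
(i) Under \ref{H1} and \ref{H2}, Lemma \ref{lem:root} provides $\bar g$ such that $\bar g\bar g^*=\bar Q$ and $\bar F=(\bar f,\bar g)$ satisfies \ref{H1}. This defines \eqref{eq:avg}. The norm in \ref{H5} depends only on $\bar Q$. By the martingale representation theorem, so does the set of solution laws. Averaging in time shows that \ref{H3} passes from $F_0$ to $\bar F$.

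(ii) Conditions \ref{H1} and \ref{H4} imply \ref{H2} with $\bar Q=\bar g\bar g^*$. In that case we use the $\bar g$ of \ref{H4}. It is the limit of the time averages of $g$, so it satisfies \ref{H1}.

(iii) The standing assumptions of \cite{CL} are $\cal O=\T^2$, \ref{H1}, \ref{H4}, and the analogue of \ref{H1} for $g$ in $V$. Condition \ref{H2} holds whenever $F_0(\cdot,z)$ is almost periodic for each $z$.
\end{rem}

\subsection{Main results}
For a pair $F$ put $F^\var(t,z)=F(t/\var,z)$ and $\sigma_\tau F(t,z)=F(t+\tau,z)$. The hull $\cal H(F_0)$ is the set of pointwise limits of sequences of translates of $F_0$. It is translation invariant and contains the hull used in \cite{CL}. Conditions \ref{H1}--\ref{H3} pass to its elements with the same constants and averages. By dominated convergence, the limit in \ref{H2} is uniform over $\cal H(F_0)$.

We begin with the general theorem on finite intervals.

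\begin{thm}\label{thmT}
Assume \ref{H1} and \ref{H2}. Let $T>0$ and $\mu_0\in\cal P_2(H)$.
\begin{enumerate}
\item Equations \eqref{eq:osc} and \eqref{eq:avg} have solutions with initial law $\mu_0$. The laws of all such solutions of \eqref{eq:osc}, $0<\var\le1$, form a relatively compact subset of $\cal P_2(X_T)$.
\item Let $\var_n\to0$ and $F_n\in\cal H(F_0)$. Let $u_n$ solve \eqref{eq:osc} with parameter $\var_n$ and coefficients $F_n$, and let $W_2(\Law{u_n(0)},\mu_0)\to0$. Then $\{\Law{u_n}\}$ is relatively compact in $\cal P_2(X_T)$. Each limit point is a solution law of \eqref{eq:avg} with initial law $\mu_0$.
\end{enumerate}
\end{thm}

The next two theorems locate the threshold for convergence of the whole family.

\begin{thm}\label{thmS}
Assume \ref{H1}, \ref{H2}, and \ref{H5} with $\beta\in(1,2]$. Let $T>0$.
\begin{enumerate}
\item Equation \eqref{eq:avg} with initial law $\mu_0$ has a probabilistically strong solution $\bar u$, unique pathwise and in law. For any solutions $u_\var$ of \eqref{eq:osc} with initial law $\mu_0$, we have $\Law{u_\var}\to\Law{\bar u}$ in $\cal P_2(X_T)$ as $\var\to0$.
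\item Assume also \ref{H4}. Solutions $u_\var$ of \eqref{eq:osc} with the same stochastic basis, Wiener process and initial value as $\bar u$ exist, and all of them satisfy
\begin{equation}\label{eq:rate}
\E\norm{u_\var-\bar u}_{X_T}^2\le C\inf_{S>0}\big[\var S+\omega^f(S)^2+\omega^g(S)\big].
\end{equation}
The constant does not depend on $\var$ or on the choice of $u_\var$.
\end{enumerate}
\end{thm}

The choice $S=\var^{-1/2}$ shows that the bound tends to zero. If $f$ is periodic in time and $g=\bar g$, we may take for $S$ the period, with $\omega^f(S)=0$, and the bound becomes $C\var$. This power of $\var$ is optimal by Example \ref{ex:rate}.

To state the counterexamples, define on $\T^2$
\[
\ee=\big(0,\tfrac12\sin2x_1\big),\quad \kk=\big(-\tfrac13\sin3x_2,0\big),\quad
a(u)=\frac{\inpro{u,\ee}}{\norm\ee^2},\quad r(u)=\frac{\inpro{u,\kk}}{\norm\kk^2}.
\]
With a real Brownian motion $W$, consider
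\begin{equation}\label{eq:ex}
du_\var+[\nu Au_\var+B(u_\var)]\,dt=\Big[\chi\Big(\frac t\var\Big)+\kappa\,\E a(u_\var(t))\Big]\ee\,dt+q(r(u_\var))\,\kk\,dW_t
\end{equation}
in one of the following two cases:
\begin{itemize}
\item[(a)] $q=0$ and $u_\var(0)=\xi\kk$, where $\P(\xi>R)=e^{-R^\beta}$ for $R\ge0$;
\item[(b)] $q(r)=(1+r^2)^{(2-\beta)/4}$ and $u_\var(0)=0$.
\end{itemize}

\begin{thm}\label{thmN}
Let $\nu>0$, $0<\kappa\le\nu/2$ and $0<\beta<1$. In each of the cases \textup{(a)} and \textup{(b)} there is a smooth almost periodic function $\chi$ of mean zero with the following properties.
\begin{enumerate}
\item Conditions \ref{H1}--\ref{H4} hold, and \ref{H5} holds with exponent $\beta$. All hypotheses of \cite[Theorems 2.3--2.5]{CL} hold.
\item For every choice of solutions $u_\var$ of \eqref{eq:ex} on $[0,1]$ and every $t\in(0,1]$, the laws $\Law{u_\var(t)}$ have no weak limit as $\var\to0$.
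\item The averaged equation has at least three solution laws with the given initial law.
\end{enumerate}
\end{thm}

Thus in Theorem \ref{thmS} neither half of \ref{H5} can be weakened to an exponent $\beta<1$, even if the other half holds with $\beta=2$.

We turn to the long-time results, which need no tail condition. Let $\cal K^\var(F)$ be the set of all bounded complete solution laws of \eqref{eq:osc} with coefficients $F$, and let $\bar{\cal K}$ be the corresponding set for \eqref{eq:avg}; see Definition \ref{def:complete}. We compare such laws by
\[
\mathbf W(\mathbf P,\mathbf P')=\sum_{R\ge1}2^{-R}\Big(1\wedge W_2\big(\mathbf P|_{[-R,R]},\mathbf P'|_{[-R,R]}\big)\Big),
\]
where $W_2$ is taken in $\cal P_2(X_{-R,R})$.

\begin{thm}\label{thmR}
Assume \ref{H1}--\ref{H3} and put $p=1+\rho/(12L^2)$.
\begin{enumerate}
\item The sets $\cal K^\var(F)$, for $0<\var\le1$ and $F\in\cal H(F_0)$, and the set $\bar{\cal K}$ are nonempty and $\mathbf W$-compact. All their elements satisfy, with one constant $C$,
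\begin{equation}\label{eq:Kbound}
\sup_{t\in\R}\Big(\E\norm{u(t)}^{2p}+\int_t^{t+1}\E\norm{u(s)}_V^2ds\Big)\le C .
\end{equation}
\item $\displaystyle\lim_{\var\to0}\sup_{F\in\cal H(F_0)}\dist_{\mathbf W}(\cal K^\var(F),\bar{\cal K})=0$.
\end{enumerate}
\end{thm}

Under the extra assumptions of \cite{CL}, the enstrophy estimate \cite[Lemma 3.3]{CL} turns \eqref{eq:Kbound} into a uniform bound on $\E\norm{u(t)}_V^2$.

Let $\cal A^\var(F)$ and $\bar{\cal A}$ be the sets of time-zero marginals of $\cal K^\var(F)$ and $\bar{\cal K}$. For $\cal B\subset\cal P_2(H)$, let $\cal U_F^\var(t,s)\cal B$ be the set of all $\Law{u(t)}$, where $u$ solves \eqref{eq:osc} on $[s,t]$ with coefficients $F$ and $\Law{u(s)}\in\cal B$.

\begin{thm}\label{thmA}
Assume \ref{H1}--\ref{H3}.
\begin{enumerate}
\item For $0<\var\le1$ and $F\in\cal H(F_0)$, the set $\cal A^\var(F)$ is nonempty and compact in $\cal P_2(H)$. For $s<t$ and every nonempty bounded $\cal B\subset\cal P_2(H)$,
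\begin{gather*}
\cal U_F^\var(t,s)\cal A^\var(\sigma_{s/\var}F)=\cal A^\var(\sigma_{t/\var}F),\\
\lim_{t\to\infty}\dist_{W_2}\big(\cal U_F^\var(0,-t)\cal B,\cal A^\var(F)\big)=0 .
\end{gather*}
It is the smallest closed set with this attraction property.
\item In the same sense, $\bar{\cal A}$ is the compact invariant global attractor of \eqref{eq:avg}.
\item $\displaystyle\lim_{\var\to0}\sup_{F\in\cal H(F_0)}\dist_{W_2}(\cal A^\var(F),\bar{\cal A})=0$.
\end{enumerate}
Under the hypotheses of \cite[Theorem 2.5]{CL}, these sets coincide with the weak attractors constructed there.
\end{thm}

\section{The Weak First Bogolyubov Theorem}

We prove one compactness statement for varying coefficients, which will be used throughout the paper. Here $F=(f,g)$ is any pair satisfying \ref{H1}. Given a continuous curve $(\mu_t)$ in $\cal P_2(H)$, consider the \emph{frozen equation}
\begin{equation}\label{eq:frozen}
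du+[\nu Au+B(u)]\,dt=f(t,u,\mu_t)\,dt+g(t,u,\mu_t)\,dW_t .
\end{equation}

\begin{de}\label{def:sol}
An \emph{$F$-solution} on $[s,T]$ is an adapted process $u\in L^2(\Omega;X_{s,T})$, on some stochastic basis with a cylindrical Wiener process, that satisfies the integral form of \eqref{eq:frozen} in $V^*$ with $\mu_t=\Law{u(t)}$. Its law is an \emph{$F$-solution law}. If instead $\mu_t=\Law{u((t-\delta)\vee s)}$, we call $u$ an $F$-solution with \emph{delay} $\delta\ge0$. The solutions of \eqref{eq:osc} and \eqref{eq:avg} are the $F_0^\var$-solutions and the $\bar F$-solutions.
\end{de}

We use two standard facts. The first concerns \eqref{eq:frozen}, which is a classical two-dimensional equation with coefficients that are globally Lipschitz on $H$. On any stochastic basis and for any initial value in $L^2(\Omega,\cal F_s;H)$, it has a pathwise unique solution in $L^2(\Omega;X_{s,T})$. The law of this solution is determined by the initial law and the curve $(\mu_t)$. This is \cite[Theorem 5.1.3]{LR}, applied on the events $\{\norm{u(s)}\le n\}$, together with the Yamada--Watanabe theorem \cite[Appendix E]{LR}.

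The second is the localized form of \cite[Theorem 4.2.5]{LR}. Consider an It\^o process that starts in $H$ and, almost surely, lies in $L^2(0,T;V)$, has drift in $L^2(0,T;V^*)$ and has diffusion coefficient in $L^2(0,T;L_2(U,H))$. Then it is continuous in $H$, and It\^o's formula holds for its squared norm.

\subsection{A priori estimates and compactness}

\begin{lem}\label{lem:glue}
An $F$-solution law is determined by its time marginals. It can be realized on any stochastic basis, with any initial value having the right law. If the marginal curves of $F$-solutions on $[t_0,t_1]$ and $[t_1,t_2]$ agree at $t_1$, their concatenation is the marginal curve of an $F$-solution on $[t_0,t_2]$.
\end{lem}

\begin{proof}
Solve \eqref{eq:frozen} along the given curve. By uniqueness in law for \eqref{eq:frozen}, applied on each interval in turn, the solution has the prescribed marginals. Hence it is an $F$-solution.
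\end{proof}

\begin{lem}\label{lem:apriori}
Let $u$ be an $F$-solution on $[0,T]$ with delay $\delta\ge0$. There is $C=C(L,\nu,T)$ such that, with $M=C(1+\E\norm{u(0)}^2)$,
\begin{equation}\label{eq:apriori}
\sup_{t\le T}\E\norm{u(t)}^2\le M,\qquad
\E\big[\norm u_{X_T}^4\,\big|\,\cal F_0\big]\le C\big(M+\norm{u(0)}^2\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
It\^o's formula gives
\begin{equation}\label{eq:energy}
\norm{u(t)}^2+2\nu\int_0^t\norm u_V^2ds=\norm{u(0)}^2+\int_0^t\big(2\inpro{f,u}+\norm g_2^2\big)ds+N_t,
\end{equation}
where $d\langle N\rangle\le4\norm u^2\norm g_2^2dt$. Since $\E\langle N\rangle_T^{1/2}<\infty$, the process $N$ is a martingale. Taking expectations and using \ref{H1} and Gronwall's lemma gives the first bound.

The integrand on the right of \eqref{eq:energy} is now at most $C(M+\norm u^2)$, and $d\langle N\rangle\le C(M+\norm u^2)^2dt$. Stop when $\norm u$ reaches $\norm{u(0)}+n$, take the supremum in time, square, and condition on $\cal F_0$. Doob's inequality, Gronwall's lemma and the limit $n\to\infty$ give the second bound.
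\end{proof}

We write $F_n\rightharpoonup F$ if these pairs satisfy \ref{H1} with a common constant and, for all $s<t$, $z\in\cal Z$ and $h\in H$, the integrals over $[s,t]$ of
\[
\inpro{f_n(\cdot,z),h},\qquad\norm{g_n(\cdot,z)^*h}_U^2,\qquad\norm{g_n(\cdot,z)}_2^2
\]
converge to the corresponding integrals for $F$. Since \ref{H2} is uniform over the hull,
\begin{equation}\label{eq:hullconv}
F_n^{\var_n}\rightharpoonup\bar F\qquad\text{whenever }\var_n\to0\text{ and }F_n\in\cal H(F_0).
\end{equation}

\begin{lem}\label{lem:osc}
Let $F_n\rightharpoonup F$ and $h\in H$. Let $\Phi_n(t,z)$, $z=(x,\mu)$, be one of
\[
\inpro{f_n(t,z),h},\quad\inpro{f_n(t,z),x},\quad\norm{g_n(t,z)^*h}_U^2,\quad\norm{g_n(t,z)}_2^2,
\]
and let $\Phi$ be its analogue for $F$. Let $z_n,z$ be measurable $\cal Z$-valued processes with $\E\int_0^T|z|^2ds<\infty$ and $\E\int_0^Td(z_n,z)^2ds\to0$. Then, for each $t\le T$,
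\[
\int_0^t\Phi_n(s,z_n(s))\,ds\longrightarrow\int_0^t\Phi(s,z(s))\,ds\quad\text{in }L^1(\Omega).
\]
\end{lem}

\begin{proof}
Uniformly in $n$ and $s$,
\[
|\Phi_n(s,z)|\le C(1+|z|)^2,\qquad|\Phi_n(s,z)-\Phi_n(s,z')|\le C(1+|z|+|z'|)\,d(z,z'),
\]
and likewise for $\Phi$. By the Cauchy--Schwarz inequality we may therefore replace $z_n$ by $z$. For a path that is constant on the intervals of a finite partition, convergence follows from the definition of $F_n\rightharpoonup F$. Since $\cal Z$ is separable, such paths are dense in $L^2(0,T;\cal Z)$. The second bound then gives convergence for almost every path of $z$, and the first allows dominated convergence.
\end{proof}

\begin{prop}\label{prop:compact}
Let $F_n\rightharpoonup F$, and let $u_n$ be $F_n$-solutions on $[0,T]$ with delays $\delta_n\to0$. Suppose that $\Law{u_n(0)}\to\mu_0$ in $\cal P_2(H)$. Then a subsequence of $\Law{u_n}$ converges in $\cal P_2(X_T)$ to an $F$-solution law with initial law $\mu_0$.
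\end{prop}

\begin{proof}
\emph{Step 1: uniform integrability.} Let $M_n=\int_0^\cdot g_n\,dW$ be the martingale part of $u_n$, and put $\Theta_n=\norm{u_n}_{X_T}^2+\sup_t\norm{M_n(t)}^2$. By \eqref{eq:apriori} and the Burkholder--Davis--Gundy inequality, $\E[\Theta_n^2|\cal F_0]\le C(1+\norm{u_n(0)}^2)^2$. Hence
\[
\E[\Theta_n;\Theta_n>R]\le\frac{C(1+K^2)^2}R+C\,\E\big[1+\norm{u_n(0)}^2;\norm{u_n(0)}>K\big]
\]
for all $K,R>0$. The variables $\norm{u_n(0)}^2$ are uniformly integrable, and therefore so are the $\Theta_n$.

\emph{Step 2: a weak limit.} By \eqref{eq:B}, the drift of $u_n$ has norm at most $C(1+\norm{u_n}_{X_T}^2)$ in $L^2(0,T;V^*)$. Also
\[
\E\big[\norm{M_n(t)-M_n(s)}^4;\norm{u_n(0)}\le K\big]\le C_K|t-s|^2 .
\]
By Kolmogorov's criterion, $u_n$ is bounded in probability in $X_T\cap C^{1/8}([0,T];V^*)$. This space embeds compactly in $Y=C([0,T];V^*)\cap L^2(0,T;H)$, by the Arzel\`a--Ascoli theorem and the inequality $\norm x^2\le\norm x_V\norm x_{V^*}$.

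Along a subsequence, Skorokhod's theorem gives processes $v_n$ with the laws of $u_n$ such that $v_n\to u$ in $Y$ almost surely. Then $\Law{u(0)}=\mu_0$. By Fatou's lemma, $\E\sup_t\norm{u(t)}^2+\E\int_0^T\norm u_V^2dt<\infty$. By Step 1, $\E\int_0^T\norm{v_n-u}^2dt\to0$. Put
\[
z_n(t)=\big(v_n(t),\Law{v_n((t-\delta_n)\vee0)}\big),\qquad z(t)=(u(t),\Law{u(t)}).
\]
Translations are continuous in $L^2(0,T;L^2(\Omega;H))$, so $\E\int_0^Td(z_n,z)^2dt\to0$. Thus Lemma \ref{lem:osc} applies.

\emph{Step 3: identification.} By \eqref{eq:B},
\[
\int_0^T\norm{B(v_n)-B(u)}_{V^*}dt\le C\big(\norm{v_n}_{L^2V}+\norm u_{L^2V}\big)^{3/2}\norm{v_n-u}_{L^2H}^{1/2}\longrightarrow0
\]
in probability. Define the continuous $V^*$-valued process
\[
\cal M(t)=u(t)-u(0)+\int_0^t[\nu Au+B(u)-f(s,z)]\,ds,
\]
and define $\cal M_n$ in the same way from $v_n$, $f_n$ and $z_n$. Let $h\in\operatorname{span}\{e_j\}$. The processes
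\[
\inpro{\cal M_n(t),h},\qquad\inpro{\cal M_n(t),h}^2-\int_0^t\norm{g_n(s,z_n)^*h}_U^2ds
\]
are martingales for the filtration of $v_n$. By Lemma \ref{lem:osc} and Step 1, they converge in $L^1(\Omega)$, for each $t$, to the corresponding expressions for $\cal M$ and $g(s,z)$. Test their increments over $[s,t]$ against bounded continuous functions on $C([0,s];V^*)$. In the limit, $\inpro{\cal M,h}$ is a martingale for the filtration of $u$, with quadratic variation $\int_0^\cdot\norm{g(s,z)^*h}_U^2ds$.

By the martingale representation theorem \cite[Theorem 8.2]{DZ}, $\cal M=\int_0^\cdot g(s,z)\,dW$ on an extension of the probability space. The It\^o formula recalled above shows that $u$ is continuous in $H$. So $u$ is an $F$-solution.

\emph{Step 4: convergence in $L^2(0,T;V)$.} By \eqref{eq:energy},
\begin{multline*}
\E\norm{v_n(T)}^2+2\nu\E\int_0^T\norm{v_n}_V^2dt\\
=\E\norm{v_n(0)}^2+\E\int_0^T\big(2\inpro{f_n(t,z_n),v_n}+\norm{g_n(t,z_n)}_2^2\big)dt .
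\end{multline*}
The same identity holds for $u$, and the right-hand sides converge by Lemma \ref{lem:osc}. Since $\liminf_n\E\norm{v_n(T)}^2\ge\E\norm{u(T)}^2$, we obtain
\[
\limsup_n\E\int_0^T\norm{v_n}_V^2dt\le\E\int_0^T\norm u_V^2dt .
\]
Now $v_n\to u$ weakly in the Hilbert space $L^2(\Omega\times(0,T);V)$. The convergence is therefore strong.

\emph{Step 5: convergence in $C([0,T];H)$.} We have $\norm{P_N^\perp g}_2^2=\norm g_2^2-\sum_{j\le N}\norm{g^*e_j}_U^2$. Hence Step 4 and Lemma \ref{lem:osc} give
\begin{equation}\label{eq:high}
\lim_{N\to\infty}\limsup_{n\to\infty}\E\Big[\|P_N^\perp u_n(0)\|^2+\int_0^T\big(\|P_N^\perp u_n\|_V^2+\|P_N^\perp g_n\|_2^2\big)dt\Big]=0,
\end{equation}
where $g_n$ is evaluated along $u_n$. It\^o's formula on the original probability spaces gives
\begin{align*}
\sup_t\|P_N^\perp u_n\|^2\le{}&\|P_N^\perp u_n(0)\|^2+C(1+\norm{u_n}_{X_T}^2)\|P_N^\perp u_n\|_{L^2V}\\
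&+\int_0^T\|P_N^\perp g_n\|_2^2dt+2\sup_t\Big|\int_0^t\langle u_n,P_N^\perp g_n\,dW\rangle\Big| .
\end{align*}
The last term has expectation at most $C(\E\int_0^T\|P_N^\perp g_n\|_2^2dt)^{1/2}$. So \eqref{eq:high} implies
\[
\lim_N\limsup_n\P\big(\sup_t\|P_N^\perp v_n\|>\eta\big)=0\qquad\text{for every }\eta>0.
\]
Moreover $\sup_t\|P_N^\perp u\|\to0$ almost surely, and
\[
\norm{v_n-u}\le\lambda_N^{1/2}\norm{v_n-u}_{V^*}+\|P_N^\perp v_n\|+\|P_N^\perp u\| .
\]
Thus $v_n\to u$ in $C([0,T];H)$ in probability. With Steps 1 and 4, this gives $\E\norm{v_n-u}_{X_T}^2\to0$.
\end{proof}

\subsection{Proof of the weak first Bogolyubov theorem}
\begin{proof}[Proof of Theorem \ref{thmT}]
Assertion (2) follows from \eqref{eq:hullconv} and Proposition \ref{prop:compact}. Existence is Lemma \ref{lem:exist}. A sequence in $(0,1]$ has a subsequence tending to $0$ or to some $\var>0$. In the second case a change of variables shows that $F_0^{\var_n}\rightharpoonup F_0^\var$. Proposition \ref{prop:compact} applies in both cases and gives the compactness in (1).
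\end{proof}

\section{The Strong First Bogolyubov Theorem}

Throughout this section the hypotheses of Theorem \ref{thmS} are in force. Only the averaged solution needs to be regular.

\subsection{Exponential moments and stability}

\begin{lem}\label{lem:exp}
Let $\bar u$ solve \eqref{eq:avg} on $[0,T]$ with initial law $\mu_0$, and put
\[
\Gamma=1+\sup_{t\le T}\norm{\bar u(t)}_V+\norm{A\bar u}_{L^2(0,T;H)} .
\]
Then $\E e^{\alpha'\Gamma^\beta}<\infty$ for some $\alpha'>0$, and $\E\norm{\bar u(t)-\bar u(s)}^8\le C|t-s|^4$.
\end{lem}

\begin{proof}
Since $\E\int_0^T\norm{\bar u}_V^2dt<\infty$, condition \ref{H5} allows us to apply Lemma \ref{lem:reg}. Put $\Theta(t)=1+\norm{\bar u(t)}_V^2+\nu\int_0^t\norm{A\bar u}^2ds$. By \eqref{eq:enstrophy},
\[
d\Theta\le\big(\nu^{-1}\|\bar f\|^2+\norm{\bar g}_{L_2(U,V)}^2\big)dt+dN,\qquad
d\langle N\rangle\le4\Theta\norm{\bar g}_{L_2(U,V)}^2dt,
\]
for a local martingale $N$. The drift bound is integrable on $\Omega\times(0,T)$. Localization and Fatou's lemma thus give $\sup_t\E\Theta(t)<\infty$. The law term in \ref{H5} is therefore bounded, and
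\[
d\Theta\le C\Theta\,dt+dN,\qquad d\langle N\rangle\le C\Theta^{2-\beta/2}dt .
\]
Let $Y=\Theta^{\beta/2}$. By concavity, $dY\le C_1Y\,dt+dN'$ with $d\langle N'\rangle\le C_1Y\,dt$, for some $C_1$. Set $\alpha(t)=(\alpha\wedge1)e^{-2C_1t}$. Then $\dot\alpha+C_1\alpha+\frac12C_1\alpha^2\le0$, so $e^{\alpha(t)Y(t)}$ is a nonnegative local supermartingale. Its initial value is integrable by \ref{H5}. The maximal inequality gives $\P(\sup_tY>R)\le Ce^{-\alpha(T)R}$, which proves the first claim.

By \eqref{eq:BT}, the drift of $\bar u$ has norm at most $C\Gamma^2$ in $L^2(0,T;H)$. Also $\norm{\bar g}_2\le C\Gamma$. The second claim follows from the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities.
\end{proof}

\begin{lem}\label{lem:stab}
Let $F=(f,g)$ satisfy \ref{H1}, and let $u$ be an $F$-solution on $[0,T]$. On the same basis, let $v\in L^2(\Omega;X_T)$ be adapted, with $v(0)=u(0)$ and
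\[
dv+[\nu Av+B(v)]\,dt=[f(t,v,\Law{v(t)})+R_1]\,dt+[g(t,v,\Law{v(t)})+R_2]\,dW_t,
\]
where $R_1,R_2$ are progressively measurable. Suppose that $\E\exp(\alpha'\norm{Av}_{L^2(0,T;H)}^\beta)\le M$, with $\alpha'>0$ and $\beta\in(1,2]$. Then
\[
\E\norm{u-v}_{X_T}^2\le C\norm{\cal R}_{L^2(\Omega)},\qquad\cal R:=\int_0^T\big(\norm{R_1}_{V^*}^2+\norm{R_2}_2^2\big)dt,
\]
where $C$ depends only on $L,\nu,T,\alpha',\beta$ and $M$.
\end{lem}

\begin{proof}
We may assume $\cal R\in L^2(\Omega)$. Let $w=u-v$. Fix $\gamma\in(1,\beta)$, and let $\gamma'$ be its conjugate exponent. The embedding $H^1\subset L^{\gamma'}$ and the Gagliardo--Nirenberg inequality give
\begin{align*}
2|\inpro{B(u)-B(v),w}|&=2|b(w,v,w)|\le2\norm{\nabla v}_{L^{\gamma'}}\norm w_{L^{2\gamma}}^2\\
&\le C\norm{Av}\norm w^{2/\gamma}\norm w_V^{2/\gamma'}
\le\frac\nu2\norm w_V^2+C\norm{Av}^\gamma\norm w^2 .
\end{align*}
Put
\begin{gather*}
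y(t)=\E\norm{w(t)}^2,\qquad k=y+\norm{R_1}_{V^*}^2+\norm{R_2}_2^2,\\
\Xi(t)=\norm{w(t)}^2+\nu\int_0^t\norm w_V^2ds .
\end{gather*}
Note that $W_2(\Law{u(t)},\Law{v(t)})^2\le y(t)$. By It\^o's formula and \ref{H1},
\[
d\Xi\le(\Lambda\norm w^2+Ck)\,dt+dN,\qquad d\langle N\rangle\le C\norm w^2(\norm w^2+k)\,dt,
\]
where $\Lambda=C(1+\norm{Av}^\gamma)$. Since $\gamma<\beta\le2$, H\"older's and Young's inequalities give
\begin{equation}\label{eq:weight}
\E\exp\Big(2\int_0^T\Lambda\,dt\Big)\le\E\exp\big(C+C\norm{Av}_{L^2(0,T;H)}^\gamma\big)\le CM .
\end{equation}
The weighted process $\hat\Xi(t)=e^{-\int_0^t\Lambda}\,\Xi(t)$ satisfies
\[
\hat\Xi(t)\le C\int_0^tk\,ds+\hat N_t,\qquad d\langle\hat N\rangle\le C\hat\Xi(\hat\Xi+k)\,dt .
\]
Let $S_n(t)$ be the running maximum of $\hat\Xi$, stopped when it reaches $n$. By Doob's inequality,
\[
\E S_n(t)^2\le C\E\Big(\int_0^tk\,ds\Big)^2+C\int_0^t\E S_n(s)^2ds+C\E\Big[S_n(t)\int_0^tk\,ds\Big].
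\]
We absorb the last term by Young's inequality, apply Gronwall's lemma, and let $n\to\infty$. Because $y$ is deterministic, the result is
\[
\Big\|\sup_{s\le t}\hat\Xi(s)\Big\|_{L^2(\Omega)}\le C\Big\|\int_0^tk\,ds\Big\|_{L^2(\Omega)}\le C\int_0^ty\,ds+C\norm{\cal R}_{L^2(\Omega)} .
\]
By \eqref{eq:weight} and the Cauchy--Schwarz inequality,
\[
y(t)\le\E\sup_{s\le t}\Xi(s)\le C\int_0^ty\,ds+C\norm{\cal R}_{L^2(\Omega)} .
\]
The function $y$ is bounded, so Gronwall's lemma completes the proof.
\end{proof}

\subsection{Proof of the strong first Bogolyubov theorem}
\begin{proof}[Proof of Theorem \ref{thmS}]
By Lemmas \ref{lem:exist} and \ref{lem:glue}, both equations have solutions on any stochastic basis with a prescribed initial value. Lemma \ref{lem:exp} and Lemma \ref{lem:stab}, with $F=\bar F$ and $R_1=R_2=0$, give pathwise uniqueness for \eqref{eq:avg}. Any two solution laws can be realized on one basis with one initial value, so uniqueness in law follows. Theorem \ref{thmT} now yields (1).

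For (2), fix $S>0$ and put $\delta=\var S$. By Lemma \ref{lem:apriori} we may assume $\delta\le1$. Write $\bar z(t)=(\bar u(t),\Law{\bar u(t)})$ and $t_\delta=\delta\lfloor t/\delta\rfloor$. We have $1+|\bar z(t)|\le C\Gamma$. By Lemma \ref{lem:exp},
\begin{equation}\label{eq:D}
D:=\int_0^Td(\bar z(t),\bar z(t_\delta))^2dt\quad\text{satisfies}\quad\norm D_{L^4(\Omega)}\le C\delta .
\end{equation}
Define an adapted corrector $\zeta$ by
\[
\dot\zeta+\nu A\zeta=\phi(t):=f(t/\var,\bar z(t))-\bar f(\bar z(t)),\qquad\zeta(0)=0 .
\]
Since $\norm\phi\le C\Gamma$, testing with $A\zeta$ gives
\begin{equation}\label{eq:zetareg}
\sup_t\norm\zeta_V+\norm{A\zeta}_{L^2(0,T;H)}+\|\dot\zeta\|_{L^2(0,T;H)}\le C\Gamma .
\end{equation}
Testing with $\zeta$ gives $\norm\zeta_{X_T}^2\le C\sup_t|\int_0^t\inpro{\phi,\zeta}ds|$.

We estimate this integral by Khasminskii's discretization. Replacing $\zeta(s)$ by $\zeta(s_\delta)$ costs at most $C\Gamma\delta\int_0^T\|\dot\zeta\|\,ds\le C\delta\Gamma^2$. Next, replacing $\bar z(s)$ by $\bar z(s_\delta)$ in $\phi$ costs at most $CD^{1/2}\norm\zeta_{X_T}$. After both replacements, the complete blocks of length $\delta$ contribute at most $C\omega^f(S)\Gamma\norm\zeta_{X_T}$, by \ref{H4}. The last, incomplete block contributes at most $C\delta\Gamma^2$. Hence
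\begin{equation}\label{eq:zeta}
\norm\zeta_{X_T}^2\le CD+C\Gamma^2\big(\delta+\omega^f(S)^2\big).
\end{equation}
The same blocks and the second inequality in \ref{H4} give
\begin{equation}\label{eq:G}
G:=\int_0^T\norm{g(t/\var,\bar z(t))-\bar g(\bar z(t))}_2^2dt\le CD+C\Gamma^2\big(\delta+\omega^g(S)\big).
\end{equation}

Let $v=\bar u+\zeta$ and $z_v(t)=(v(t),\Law{v(t)})$. Then $v$ satisfies the equation of Lemma \ref{lem:stab} for the pair $F_0^\var$, with
\[
R_1=f(t/\var,\bar z)-f(t/\var,z_v)+B(v)-B(\bar u),\qquad R_2=\bar g(\bar z)-g(t/\var,z_v).
\]
By \eqref{eq:zetareg} and Lemma \ref{lem:exp}, the exponential moment required there is bounded uniformly in $\var$. By \eqref{eq:B} and \eqref{eq:zetareg}, $\norm{B(v)-B(\bar u)}_{V^*}\le C\Gamma\norm\zeta_V$. Consequently
\[
\cal R\le C\big(\Gamma^2\norm\zeta_{X_T}^2+\E\norm\zeta_{X_T}^2+G\big).
\]
All moments of $\Gamma$ are finite. So \eqref{eq:D}, \eqref{eq:zeta} and \eqref{eq:G} give
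\[
\norm{\cal R}_{L^2(\Omega)}+\E\norm\zeta_{X_T}^2\le C\big(\delta+\omega^f(S)^2+\omega^g(S)\big).
\]
Since $u_\var-\bar u=(u_\var-v)+\zeta$, Lemma \ref{lem:stab} proves \eqref{eq:rate}.
\end{proof}

\section{Failure of Averaging below the Threshold}

Fix $\nu,\kappa,\beta$ as in Theorem \ref{thmN}, and one of the cases (a), (b). We first replace $\chi$ by a constant $\eta\in(0,1]$. Let $u$ be any solution on $[0,1]$ of
\begin{equation}\label{eq:seed}
\begin{gathered}
du+[\nu Au+B(u)]\,dt=m(t)\ee\,dt+q(r(u))\kk\,dW_t,\\
m(t)=\eta+\kappa\E a(u(t)),
\end{gathered}
\end{equation}
with the given initial law. We show that its response to $\eta$ does not vanish as $\eta\to0$. Write $a(t)=a(u(t))$, $r(t)=r(u(t))$ and $M(t)=\int_0^tm\,ds$. In this section, constants do not depend on $\eta$ or on the choice of $u$. The function $m$ is continuous, and $|m|\le C$ by Lemma \ref{lem:apriori}.

\subsection{An invariant cone}
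Consider the translations by $(\pi,0)$ and $(0,2\pi/3)$ and the map $u(x)\mapsto-u(-x)$. They are isometries of $H$, commute with $A$ and $B$, and fix $\ee$, $\kk$ and $u(0)$. By pathwise uniqueness for the frozen equation, they fix $u(t)$. Hence the vorticity $w=\partial_1u_2-\partial_2u_1$ is even, and its frequencies lie in $2\Z\times3\Z$. The vorticities of $\ee$ and $\kk$ are $\cos2x_1$ and $\cos3x_2$. Therefore
\[
w=r\cos3x_2+a\cos2x_1+\theta,
\]
where all frequencies $n$ of $\theta$ satisfy $|n|^2\ge13$. Write $[\varphi]$ for the mean of $\varphi$ over $\T^2$, and set
\[
a_1=4[w\sin2x_1\sin3x_2],\qquad a_2=4[w\cos2x_1\cos6x_2].
\]
The operator $\Sigma=1+9\Delta^{-1}$ has symbol $1-9/|n|^2$. On the modes of $a,r,a_1,a_2$ the symbol equals $-\frac54,0,\frac4{13},\frac{31}{40}$ respectively. Define
\begin{equation}\label{eq:J}
J:=\frac{9\norm u^2-\norm u_V^2}{(2\pi)^2}=\frac58a^2-[\theta\Sigma\theta].
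\end{equation}
By Parseval's identity,
\begin{equation}\label{eq:theta}
[\theta\Sigma\theta]\ge\frac4{13}[\theta^2],\qquad[\theta\Sigma\theta]\ge\frac1{13}a_1^2+\frac{31}{160}a_2^2 .
\end{equation}

\begin{lem}\label{lem:cone}
We have $m\ge\eta$ on $[0,1]$. Almost surely, for all $t\in[0,1]$,
\begin{equation}\label{eq:cone}
a(t)\ge cM(t),\qquad a(t)^2\ge c\int_0^ta^2ds,\qquad|a_1|\le3a,\qquad|a_2|\le2a .
\end{equation}
Moreover, with absolute constants in the $O(a^2)$ terms,
\begin{equation}\label{eq:modes}
\begin{aligned}
\dot a&=-4\nu a+\tfrac4{39}ra_1+m+O(a^2),\\
\dot a_1&=-13\nu a_1+r\big(\tfrac56a+\tfrac{31}{120}a_2\big)+O(a^2),\\
dr&=\big(-9\nu r+O(a^2)\big)dt+q(r)\,dW_t .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem:reg} applies to $u$, so we can combine \eqref{eq:energy} and \eqref{eq:enstrophy}. Since $(9-A)\kk=0$, both the martingale terms and the It\^o corrections cancel in $J$. Thus $J$ is absolutely continuous, $J(0)=0$, and
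\[
(2\pi)^2(\dot J+18\nu J)=2\nu\norm{(9-A)u}^2+2m\inpro{\ee,(9-A)u}.
\]
As $(9-A)\ee=5\ee$ and $\norm\ee^2=(2\pi)^2/8$, this gives
\begin{equation}\label{eq:Jdot}
\dot J+18\nu J\ge\frac{25}4\nu a^2+\frac54ma .
\end{equation}

The noise is orthogonal to $\ee$, so $a$ has $C^1$ paths. We have $a(0)=0$. Since $B(u(0))=0$, also $\dot a(0)=m(0)=\eta>0$. Suppose that $m\ge0$ on $[0,t_*]$. If a path of $a$ had a first positive zero $t\le t_*$, then \eqref{eq:Jdot} would give $J(t)>0$. This contradicts $J\le\frac58a^2$. Hence $a>0$ on $(0,t_*]$ almost surely, and $m(t_*)\ge\eta$. It follows that $m$ has no first zero. So $m\ge\eta$, $a>0$ and $J>0$ on $(0,1]$.

From \eqref{eq:Jdot} and $J\le\frac58a^2$ we get $\frac d{dt}\sqrt J+9\nu\sqrt J\ge\sqrt{5/8}\,m$ on $(0,1]$. Therefore $a(t)\ge e^{-9\nu}M(t)$. Keeping instead the first term on the right of \eqref{eq:Jdot}, we get $a(t)^2\ge10\nu e^{-18\nu}\int_0^ta^2ds$. Finally, $J\ge0$ and \eqref{eq:theta} give
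\[
a_1^2\le\tfrac{65}8a^2,\qquad a_2^2\le\tfrac{100}{31}a^2,\qquad[\theta^2]\le Ca^2 .
\]
This proves \eqref{eq:cone}.

Let $\tilde u=u-r\kk$, with vorticity $\tilde w=a\cos2x_1+\theta$. Since $\tilde u_2=\partial_1\Delta^{-1}\tilde w$, the convection term of the vorticity equation is
\[
-u\cdot\nabla w=\frac r3\sin3x_2\;\partial_1\Sigma\tilde w-\operatorname{div}(\tilde u\tilde w).
\]
Tested against a fixed smooth function, the last term is $O([\tilde w^2])=O(a^2)$. The first term is orthogonal to $\cos3x_2$. After integration by parts in $x_1$, its contributions to $\dot a$ and $\dot a_1$ are
\begin{gather*}
\frac{4r}3\big[\sin2x_1\sin3x_2\;\Sigma\tilde w\big]=\frac4{39}ra_1,\\
-\frac{4r}3\big[(1-\cos6x_2)\cos2x_1\;\Sigma\tilde w\big]=r\Big(\frac56a+\frac{31}{120}a_2\Big).
\end{gather*}
This proves \eqref{eq:modes}.
\end{proof}

\subsection{Amplification by rare samples}
Let $\tau=\inf\{t\in[0,1]:a(t)=1\}$, with $\inf\emptyset=\infty$.

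\begin{lem}\label{lem:rare}
For $t_0\in(0,1)$ there are $C_0,R_0\ge1$ with the following property. For every $R\ge R_0$ there is an event $G_R$ with $\P(G_R)\ge e^{-C_0R^\beta}$ on which
\[
|r(t)|\le C_0R\quad\text{for }0\le t\le\tau\wedge1,\qquad r(t)\ge R\quad\text{for }t_0\le t\le\tau\wedge1 .
\]
\end{lem}

\begin{proof}
In case (a), \eqref{eq:modes} gives $|r(t)-e^{-9\nu t}r(0)|\le C$ for $t\le\tau\wedge1$. So we may take $G_R=\{2e^{9\nu}R<r(0)\le4e^{9\nu}R\}$.

In case (b), let $\Psi(r)=\int_0^rds/q(s)$. This function is odd and increasing, and
\begin{equation}\label{eq:Psi}
\frac{|r|}{q(r)}\le|\Psi(r)|\le\frac2\beta|r|^{\beta/2}.
\end{equation}
Put $Y=\Psi(r)$. Since $q'$ is bounded, It\^o's formula, \eqref{eq:modes} and \eqref{eq:Psi} give
\[
dY=D_t\,dt+dW_t,\qquad|D_t|\le C_*(1+|Y|)\quad\text{for }t\le\tau\wedge1,
\]
with a constant $C_*$. For $K\ge4C_*$, consider the event $G=\{\sup_{t\le1}|W_t-Kt|\le1\}$. By the Cameron--Martin formula and symmetry,
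\[
\P(G)\ge e^{-K^2/2}\,\P\big(\sup_{t\le1}|W_t|\le1\big).
\]
On $G$, the function $\tilde Y=Y-(W_t-Kt)$ is absolutely continuous, starts at $0$, and satisfies $|\tilde Y-Y|\le1$. Up to time $\tau\wedge1$,
\[
\frac K2-C_*|\tilde Y|\le\frac{d\tilde Y}{dt}\le2K+C_*|\tilde Y| .
\]
By comparison,
\[
\frac K{2C_*}(1-e^{-C_*t})\le\tilde Y(t)\le\frac{2K}{C_*}e^{C_*}.
\]
Take $K=K_0R^{\beta/2}$, with $K_0$ large in terms of $t_0$, and set $G_R=G$. The two bounds on $r$ then follow from \eqref{eq:Psi}.
\end{proof}

\begin{prop}\label{prop:amp}
For every $t\in(0,1]$ there is $c(t)>0$ such that, for all $0<|\eta|\le1$, every solution of \eqref{eq:seed} with the given initial law satisfies
\[
\operatorname{sgn}(\eta)\,\E a(u(t))\ge c(t).
\]
\end{prop}

\begin{proof}
Translation by $(\pi/2,0)$ fixes $\kk$ and sends $\ee$ to $-\ee$. So it suffices to treat $\eta>0$. Fix $t_1\in(0,1]$ and apply Lemma \ref{lem:rare} with $t_0=t_1/2$. We claim that there are $C_1$ and $N_0$ such that, with $h_N=C_1N^{1-1/\beta}$,
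\begin{equation}\label{eq:claim}
M(s)\ge e^{-N}\quad\Longrightarrow\quad M(s+2h_N)\ge e^{-N/2}
\end{equation}
whenever $N\ge N_0$ and $t_0\le s\le1-2h_N$.

Assume $M(s)\ge e^{-N}$ and choose $R=(N/(4C_0))^{1/\beta}$. For large $N$ we have $R\ge R_0$ and $\P(G_R)\ge e^{-N/4}$. Consider a path in $G_R$, and suppose that $\tau>s+h_N$. The function $M$ is increasing. So on $[s,s+h_N]$, \eqref{eq:cone} gives $|a_1|\le3$ and $a\ge c(|a_1|+e^{-N})$. By \eqref{eq:modes} and $|a_2|\le2a$, for large $N$,
\[
\dot a_1\ge\Big(\frac{19}{60}r-C\Big)a\ge\frac R4a\ge cR\big(|a_1|+e^{-N}\big).
\]
Integration gives
\[
cRh_N\le\int_{-3}^3\frac{dy}{|y|+e^{-N}}=2\log(1+3e^N)\le4N .
\]
But $Rh_N=C_1(4C_0)^{-1/\beta}N$. We fix $C_1$ so large that the last inequality fails. Then $\tau\le s+h_N$ on $G_R$.

On $G_R$ we have $|\dot a|\le CR$ up to time $\tau$, by \eqref{eq:modes}. Hence
\[
1=a(\tau)^3=3\int_0^\tau a^2\dot a\,dt\le CR\int_0^\tau a^2dt .
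\]
The second inequality in \eqref{eq:cone} now gives $a(t)\ge cR^{-1/2}$ on $G_R$ for all $t\in[s+h_N,1]$. Outside $G_R$ we have $a\ge0$. Therefore
\[
M(s+2h_N)\ge\int_{s+h_N}^{s+2h_N}\kappa\,\E a(t)\,dt\ge c\kappa h_NR^{-1/2}e^{-N/4}.
\]
The factor $h_NR^{-1/2}$ is a constant times a power of $N$. This proves \eqref{eq:claim} for large $N$.

Since $\beta<1$, we can enlarge $N_0$ so that $\sum_{j\ge0}2h_{2^jN_0}\le t_1/2$. This choice does not depend on $\eta$. Now $M(t_0)\ge\eta t_0\ge e^{-2^jN_0}$ for some $j$. Applying \eqref{eq:claim} successively with $N=2^jN_0,2^{j-1}N_0,\dots,N_0$ gives $M(t_1)\ge e^{-N_0/2}$. By \eqref{eq:cone}, $a(t_1)\ge ce^{-N_0/2}$ almost surely.
\end{proof}

\subsection{Proof of the nonconvergence theorem}
\begin{proof}[Proof of Theorem \ref{thmN}]
For $k\ge1$ let $\eta_k=\sum_{j\ge k}(-\frac12)^j=\frac23(-\frac12)^k$. We claim that there is $\delta_k>0$ with the following property. Let $\psi:[0,1]\to[-1,1]$ be Borel, with $\sup_t|\int_0^t(\psi-\eta_k)\,ds|\le\delta_k$. Then every solution of \eqref{eq:seed} with the given initial law, and with $\psi(t)$ in place of $\eta$, satisfies
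\begin{equation}\label{eq:sign}
(-1)^k\,\E a(u(t))\ge c(t)-\frac1k\qquad\text{for all }t\in(0,1].
\end{equation}
Otherwise there are functions $\psi_n$ whose primitives converge uniformly to $\eta_kt$, and solutions $u_n$ that violate \eqref{eq:sign}. Extend $\psi_n$ by $\eta_k$ outside $[0,1]$. By Proposition \ref{prop:compact}, a subsequence of $\Law{u_n}$ converges in $\cal P_2(X_1)$ to a solution law of \eqref{eq:seed} with $\eta=\eta_k$. Along this subsequence $\E a(u_n(t))$ converges uniformly in $t$. This contradicts Proposition \ref{prop:amp}.

Put $\vartheta_0=1$ and choose positive numbers $\var_1,\vartheta_1,\var_2,\vartheta_2,\dots$, in this order, such that
\[
\var_k\le\frac1k,\qquad\var_k\sum_{1\le j<k}\frac1{\vartheta_j}\le\frac{\delta_k}2,\qquad\vartheta_k<\vartheta_{k-1},\qquad\frac{\vartheta_k}{\var_k}\le\frac{\delta_k}2 .
\]
Define
\[
\chi(t)=\sum_{j\ge1}\Big(-\frac12\Big)^j\cos(\vartheta_jt).
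\]
This function is smooth and almost periodic, has mean zero, and satisfies $|\chi|\le1$. Using $|1-\cos y|\le|y|$ for the terms with $j\ge k$, we obtain for $t\le1$
\[
\Big|\int_0^t\big(\chi(s/\var_k)-\eta_k\big)ds\Big|\le\var_k\sum_{1\le j<k}\frac1{\vartheta_j}+\sum_{j\ge k}2^{-j}\frac{\vartheta_j}{\var_k}\le\delta_k .
\]
So every solution $u_{\var_k}$ of \eqref{eq:ex} satisfies \eqref{eq:sign}. Hence, for every choice of solutions and every $t\in(0,1]$,
\[
\liminf_{\var\to0}\E a(u_\var(t))\le-c(t)<c(t)\le\limsup_{\var\to0}\E a(u_\var(t)).
\]
Second moments are bounded, so weak convergence of $\Law{u_\var(t)}$ would force these means to converge. This proves (2).

For (1), note that $q$ is Lipschitz and $\kk$ is smooth. Thus \ref{H1} holds, and the noise coefficient is also Lipschitz in $V$. Condition \ref{H4} holds with $\omega^g=0$ and
\[
\omega^f(S)=\norm\ee\sum_j2^{-j}\min\{1,2/(\vartheta_jS)\}.
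\]
Condition \ref{H5} is clear from the definitions of $\xi$ and $q$; in particular $u_0\in L^4(\Omega;V)$. Next, $|\mu(a)|\norm\ee\le\mu(\norm\cdot^2)^{1/2}$ and $q$ is sublinear. Hence \ref{H3} holds with $c_1=2\kappa$ and $c_2=\kappa$, because $\lambda_1=1$ and $3\kappa<2\nu$.

Finally, apply Theorem \ref{thmT} along even and along odd $k$. We obtain two solutions of the averaged equation, for which $\E a(\bar u(1))$ is positive and negative respectively. A third solution, with $a\equiv0$, is $r(t)\kk$, where $dr=-9\nu r\,dt+q(r)\,dW_t$. This proves (3).
\end{proof}

\section{The Weak Second Bogolyubov Theorem}

We return to a general domain. The main point is that uniform integrability of the energy appears in the long run, even when the initial laws are only bounded in $\cal P_2(H)$.

\begin{de}\label{def:complete}
A \emph{complete $F$-solution law} is a probability measure on $C(\R;H)\cap L^2_{\rm loc}(\R;V)$ whose restriction to each compact interval is an $F$-solution law. It is \emph{bounded} if $\sup_{t\in\R}\E\norm{u(t)}^2<\infty$.
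\end{de}

\subsection{Uniform pullback estimates and compactness}
Put $K_*=1+c_0/\rho$ and $p=1+\rho/(12L^2)$.

\begin{lem}\label{lem:diss}
Let $F$ satisfy \ref{H1} and \ref{H3}, and let $u$ be an $F$-solution on $[s,t]$. Then
\begin{gather}
\E\norm{u(t)}^2\le e^{-\rho(t-s)}\E\norm{u(s)}^2+\frac{c_0}\rho,\label{eq:diss1}\\
\int_s^{(s+1)\wedge t}\E\norm{u(r)}_V^2dr\le C\big(1+\E\norm{u(s)}^2\big).\label{eq:diss2}
\end{gather}
If $\E\norm{u(r)}^2\le K_*$ for all $r\in[s,t]$, then also
\begin{equation}\label{eq:diss3}
\E\big[\norm{u(t)}^{2p}\,\big|\,\cal F_s\big]\le e^{-p\rho(t-s)/4}\big(1+\norm{u(s)}^2\big)^p+C .
\end{equation}
The constants depend only on $\nu$, $\lambda_1$ and the constants in \ref{H1} and \ref{H3}.
\end{lem}

\begin{proof}
As in \cite[Section 4]{CL}, \eqref{eq:energy} and \ref{H3} give
\[
\frac d{dr}\E\norm u^2+2\nu\E\norm u_V^2\le c_0+(c_1+c_2)\E\norm u^2 .
\]
The first two estimates follow from the Poincar\'e inequality and integration.

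For the third, let $\Theta=1+\norm u^2$. We have $2\nu\lambda_1-c_1\ge\rho$ and $\norm g_2^2\le3L^2(\Theta+K_*)$. By It\^o's formula, the drift of $\Theta^p$ is at most
\[
p\Theta^{p-1}\big[-\rho\norm u^2+c_0+c_2K_*+2(p-1)\norm g_2^2\big]
\le p\Theta^{p-1}\Big[C-\frac\rho2\Theta\Big]\le C-\frac{p\rho}4\Theta^p .
\]
Multiply by $e^{p\rho r/4}$, localize, and use the conditional Fatou lemma.
\end{proof}

\begin{prop}\label{prop:pullback}
Let $F_n\rightharpoonup F$, where all the pairs satisfy \ref{H3} with the same constants. Let $t_n\to\infty$, and let $u_n$ be $F_n$-solutions on $[-t_n,t_n]$ with $\sup_n\E\norm{u_n(-t_n)}^2<\infty$. Then there is a bounded complete $F$-solution law $\mathbf P$ such that, along one subsequence,
\[
\Law{u_n|_{[-R,R]}}\longrightarrow\mathbf P|_{[-R,R]}\quad\text{in }\cal P_2(X_{-R,R})\quad\text{for every }R\in\N .
\]
\end{prop}

\begin{proof}
Fix $R$ and take $n$ large. By \eqref{eq:diss1}, $\E\norm{u_n(t)}^2\le K_*$ for $t\ge-t_n/2$. By \eqref{eq:diss2}, there are $s_n\in[-R-1,-R]$ with $\E\norm{u_n(s_n)}_V^2\le C$. So the laws $\Law{u_n(s_n)}$ are tight in $H$. Put
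\[
\Theta_n=\norm{u_n(s_n)}^2,\qquad Y_n=e^{-\rho(s_n+t_n/2)/4}\big(1+\norm{u_n(-t_n/2)}^2\big).
\]
Then $\E Y_n\to0$, and \eqref{eq:diss3} reads $\E[\Theta_n^p|\cal F_{-t_n/2}]\le Y_n^p+C$. Use the conditional Jensen inequality on $\{Y_n>1\}$ and Chebyshev's inequality on $\{Y_n\le1\}$. This gives
\[
\E[\Theta_n;\Theta_n>\ell]\le C\,\E Y_n+C\ell^{1-p},\qquad\ell>0 .
\]
Each $\Theta_n$ is integrable, so the sequence is uniformly integrable. Thus $\{\Law{u_n(s_n)}\}$ is relatively compact in $\cal P_2(H)$.

Pass to a subsequence along which these laws converge and $s_n\to s$. Then $\sigma_{s_n}F_n\rightharpoonup\sigma_sF$. By Proposition \ref{prop:compact}, the laws of $u_n(s_n+\cdot)$ converge in $\cal P_2(X_{2R+1})$, along a further subsequence, to a $\sigma_sF$-solution law. The map
\[
[-R-1,-R]\times X_{2R+1}\ni(s',v)\longmapsto v(\cdot-s')|_{[-R,R]}\in X_{-R,R}
\]
is continuous, and $1$-Lipschitz in $v$. Hence $\Law{u_n|_{[-R,R]}}$ converges in $\cal P_2(X_{-R,R})$ to an $F$-solution law.

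A diagonal argument gives consistent limits for all $R\in\N$. They define a complete solution law $\mathbf P$, whose second moments are at most $K_*$.
\end{proof}

\subsection{Proof of the weak second Bogolyubov theorem}
\begin{proof}[Proof of Theorem \ref{thmR}]
Apply Proposition \ref{prop:pullback}, with fixed coefficients, to solutions that start from $0$ at time $-n$. This shows that the sets are nonempty.

For any bounded complete solution law, letting $s\to-\infty$ in \eqref{eq:diss1} gives $\E\norm{u(t)}^2\le c_0/\rho$. Then \eqref{eq:diss3} gives
\[
\E\big[\norm{u(t)}^{2p};\norm{u(s)}\le|s|\big]\le e^{-p\rho(t-s)/4}(1+s^2)^p+C .
\]
As $s\to-\infty$, the probability of the event on the left tends to one. Fatou's lemma and \eqref{eq:diss2} now yield \eqref{eq:Kbound}.

By this uniform bound, Proposition \ref{prop:pullback} applies to any sequence in $\cal K^\var(F)$ or in $\bar{\cal K}$. This proves compactness. By \eqref{eq:hullconv}, it also applies to any sequence $\mathbf P_n\in\cal K^{\var_n}(F_n)$ with $\var_n\to0$ and $F_n\in\cal H(F_0)$. Every such sequence therefore has a $\mathbf W$-limit point in $\bar{\cal K}$, which proves (2).
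\end{proof}

\section{Global Averaging Principle in the Wasserstein Distance}

The description of an attractor by its bounded complete trajectories is standard for deterministic equations, with or without uniqueness \cite{CV,Ball}. Lemma \ref{lem:glue} and Proposition \ref{prop:pullback} supply the concatenation and compactness properties that it requires.

\begin{proof}[Proof of Theorem \ref{thmA}]
Taking the marginal at time zero is uniformly continuous from $\mathbf W$ to $W_2$. Hence nonemptiness, compactness and assertion (3) follow from Theorem \ref{thmR}. We prove the rest of (1). Assertion (2) is the special case $F_0=\bar F$.

\emph{Invariance.} By translation in time, $\cal A^\var(\sigma_{t/\var}F)$ is the set of time-$t$ marginals of $\cal K^\var(F)$. Restricting complete laws to $[s,t]$ gives the inclusion $\supset$.

Conversely, let $u$ be a solution on $[s,t]$ with $\Law{u(s)}\in\cal A^\var(\sigma_{s/\var}F)$. Extend its marginal curve to $(-\infty,s]$ by that of an element of $\cal K^\var(F)$. Extend it to $[t,\infty)$ by repeated use of Lemma \ref{lem:exist}. By Lemma \ref{lem:glue}, the extended curve determines consistent solution laws on all compact intervals. These define a complete solution law, which is bounded by \eqref{eq:diss1}. Hence $\Law{u(t)}\in\cal A^\var(\sigma_{t/\var}F)$.

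\emph{Attraction.} Let $t_n\to\infty$ and $\mu_n\in\cal U_F^\var(0,-t_n)\cal B$. Extend the corresponding solutions to $[-t_n,t_n]$ as above. By Proposition \ref{prop:pullback}, a subsequence of $\mu_n$ converges in $W_2$ to a point of $\cal A^\var(F)$. This proves attraction.

\emph{Minimality.} By \eqref{eq:Kbound}, the set $\cal B_0=\bigcup_{\tau\in\R}\cal A^\var(\sigma_\tau F)$ has bounded moments of order $2p$. By invariance, $\cal A^\var(F)\subset\cal U_F^\var(0,-t)\cal B_0$ for all $t>0$. So every closed set that attracts $\cal B_0$ contains $\cal A^\var(F)$.

This argument is valid for the bounded-Lipschitz metric as well as for $W_2$. The weak attractors of \cite{CL} are the smallest weakly closed sets that attract, in that metric, all sets with bounded moments of a fixed order $2p'$, where $p'>1$ is taken close to $1$. We may take $p'\le p$, so that $\cal B_0$ is such a set. Since $\cal A^\var(F)$ is weakly compact and attracts all these sets, the two attractors coincide.
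\end{proof}

\appendix
\section{}

\begin{lem}\label{lem:root}
Under \ref{H1} and \ref{H2}, there is a map $\bar g:\cal Z\to L_2(U,H)$ such that $\bar g\bar g^*=\bar Q$ and $(\bar f,\bar g)$ satisfies \ref{H1} with the same constant.
\end{lem}

\begin{proof}
The bounds for $\bar f$ follow from weak lower semicontinuity of the norm. On $\cal Z\times H$ consider the kernels
\[
k_S\big((z,h),(z',h')\big)=\frac1S\int_0^S\inpro{g(s,z)^*h,g(s,z')^*h'}_Uds .
\]
They are uniformly bounded and uniformly Lipschitz on bounded sets, and $\cal Z\times H$ is separable. So along some sequence $S_n\to\infty$ they converge pointwise to a continuous positive semidefinite kernel $k$, which is bilinear in $(h,h')$.

The reproducing kernel Hilbert space of $k$ is separable, and we embed it isometrically in $U$. Then $k((z,h),(z',h'))=\inpro{G(z)h,G(z')h'}_U$ for bounded linear maps $G(z):H\to U$. Put $\bar g(z)=G(z)^*$. By \ref{H2}, $\bar g\bar g^*=\bar Q$, and so $\norm{\bar g(0,\delta_0)}_2\le L$. By Fatou's lemma,
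\begin{align*}
\norm{\bar g(z)-\bar g(z')}_2^2&=\sum_j\lim_n\frac1{S_n}\int_0^{S_n}\norm{(g(s,z)-g(s,z'))^*e_j}_U^2ds\\
&\le L^2d(z,z')^2 .\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:exist}
If $F$ satisfies \ref{H1}, there is an $F$-solution on every compact interval with any prescribed initial law in $\cal P_2(H)$.
\end{lem}

\begin{proof}
A solution with delay $1/n$ is obtained by solving \eqref{eq:frozen} on successive intervals of length $1/n$. Apply Proposition \ref{prop:compact} with $F_n=F$.
\end{proof}

The next regularity statement is standard. We include the argument because only a growth bound in $V$ is available.

\begin{lem}\label{lem:reg}
On $\T^2$, let $u$ be adapted, have paths in $X_T$, and satisfy
\[
du+[\nu Au+B(u)]\,dt=\phi\,dt+G\,dW_t .
\]
Assume that $u(0)\in L^2(\Omega;V)$. Assume also that $\phi$ and $G$ are progressively measurable and square integrable on $\Omega\times(0,T)$, with values in $H$ and $L_2(U,V)$ respectively. Then $u\in C([0,T];V)\cap L^2(0,T;D(A))$ almost surely, and
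\begin{equation}\label{eq:enstrophy}
d\norm u_V^2+2\nu\norm{Au}^2dt=\big(2\inpro{\phi,Au}+\norm G_{L_2(U,V)}^2\big)dt+2\inpro{u,G\,dW_t}_V .
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ solve the same problem without $B$. By the linear theory in the triple $D(A)\subset V\subset H$, it has the stated regularity. For almost every path, $v=u-\zeta$ solves
\[
\dot v+\nu Av+B(v+\zeta)=0,\qquad v(0)=0 .
\]
By \eqref{eq:B} and the usual energy estimates, this problem has a unique solution in $X_T$, and its Galerkin approximations $v_N$ are bounded in $X_T$ and converge to it. Put $y_N=v_N+\zeta$. By the inequality in \eqref{eq:BT} and Young's inequality,
\[
\frac d{dt}\norm{v_N}_V^2+\nu\norm{Av_N}^2\le C\norm{A\zeta}^2+C\norm{y_N}^2\norm{y_N}_V^2\big(\norm{v_N}_V^2+\norm\zeta_V^2\big).
\]
Gronwall's lemma bounds $v_N$ in $L^\infty(0,T;V)\cap L^2(0,T;D(A))$. So $u$ lies in this space, and its drift lies in $L^2(0,T;H)$. It\^o's formula in the triple $D(A)\subset V\subset H$ gives continuity in $V$. Together with the identity in \eqref{eq:BT}, it gives \eqref{eq:enstrophy}.
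\end{proof}

\begin{exam}\label{ex:rate}
Let $\varphi_k$ be the field $(\sin2^kx_2,0)$, normalized in $H$, so that $A\varphi_k=4^k\varphi_k$. Take
\[
f(t,x,\mu)=\cos t\sum_{k\ge1}k^{-1}\varphi_k,\qquad g=0,\qquad u_0=0 .
\]
Then $\bar u=0$, and Theorem \ref{thmS} gives $\norm{u_\var}_{X_T}^2\le C\var$. The solution $u_\var$ is a shear flow, so $B(u_\var)=0$. Let $y$ solve $\dot y+\nu y=\cos t$ with $y(0)=0$. For $\var=4^{-k}$ we have $\inpro{u_\var(t),\varphi_k}=k^{-1}\var\,y(t/\var)$. Hence, along this sequence,
\[
\norm{u_\var-\bar u}_{X_T}^2\ge\frac\var{k^2}\int_0^Ty(t/\var)^2dt\ge\frac{c\,\var}{|\log\var|^2}.
\]
So in the periodic case the bound $C\var$ cannot be replaced by $C\var^{\gamma}$ for any $\gamma>1$.
\end{exam}

\end{document}
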